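\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,booktabs,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\inprob}{\xrightarrow{p}}

\begin{document}

\title{Robust regression for individualized treatment rules\\ without conditional independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent{\it Abstract:}
Robust regression is known to recover the optimal individualized treatment rule under a misspecified baseline function, provided that the error is independent of treatment given the covariates. We remove this proviso. First, Huber regression with a diverging threshold is consistent exactly when the two treatment arms satisfy a balance condition. The condition covers conditionally independent errors, mean-zero errors, and symmetric errors that have no moments and depend arbitrarily on treatment. Second, the mean and the exponential means are the only location functionals whose optimal rule can be learned uniformly over baselines and error laws. In particular, no method achieves this for a quantile. Third, for symmetric errors we find the minimax rate for every tail bound, with its dependence on the baseline error and the confidence level. It is $n^{-\kappa/(2+\kappa)}$ for tail index $\kappa<2$, and Huber regression attains it. Finally, one estimator attains the rates of all three error models without knowing which of them holds.

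\vspace{9pt}
\noindent{\it Key words and phrases:} Adaptive estimation; Heavy tails; Huber loss; Individualized treatment rules; Minimax rate; Model misspecification.
\end{quotation}

\section{Introduction}

A treatment that helps one patient may do little for another. An individualized treatment rule (ITR) uses a patient's covariates to choose between treatments, and the best rule is determined by the contrast between them. The baseline function, which describes prognosis apart from treatment, is a nuisance and is often much harder to model. Q-learning \citep{watkins} models both functions. A-learning \citep{murphy,robins} and its least squares version \citep{lu} need only the contrast when the propensity score is known. These methods are built on conditional means, and they fail when the outcome has very heavy tails.

\citet{xiao} replaced the squared loss by a robust loss. Their main theorem gives consistency under a misspecified baseline, with no moment condition on the error $\epsilon$. It requires that $\epsilon$ be independent of the treatment $A$ given the covariates $X$, so treatment may shift the outcome but may not change its spread or shape. As they observe, A-learning has no such restriction, and neither method covers the other.

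Later work on heavy-tailed experiments keeps a shift model \citep{athey,ghosh,li}. Adaptive Huber regression \citep{sun} allows asymmetric errors but needs a moment of order greater than one. Quantile methods either change the target to a marginal quantile \citep{wang18} or estimate the baseline nonparametrically \citep{lee,leqi,bak}. We ask what can be done when the baseline is misspecified, the error may have no mean, and its law depends on treatment.

A small example shows the difficulty. In a balanced trial with constant contrast $\beta_0$, let the baseline equal $0$ for three quarters of the patients and $1$ for the rest, and let the working baseline be a constant. Suppose the error is zero under control and standard Cauchy under treatment. Least squares is inconsistent. Median regression converges to $\beta_0+u$, where $3\arctan u=\arctan(1-u)$, so that $u\approx0.22$. If $\beta_0=-0.1$, it eventually recommends to every patient the treatment with the lower conditional median.

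This paper has four results. First, Huber regression with a diverging threshold is consistent in this example, in the model of \citet{xiao}, and in the model of A-learning. We give a necessary and sufficient condition for its consistency and allow an estimated propensity score (Theorem~\ref{thm:cons}). Second, the natural further goal, a quantile-optimal rule for arbitrary errors and baselines, is unattainable, and we identify all location functionals for which it is attainable (Theorem~\ref{thm:char}). Third, we determine the minimax rate under symmetric errors (Theorem~\ref{thm:minimax}). For Cauchy tails it is $n^{-1/3}$, whereas a known baseline would allow $n^{-1/2}$. Fourth, a single estimator attains the rates in Table~\ref{tab} (Theorem~\ref{thm:adapt}).

\begin{table}[ht]
\centering
\caption{Estimation of the contrast with a misspecified baseline. Here $\kappa$ is the moment order in the second row and the tail index in the third.}
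\label{tab}
\smallskip
\begin{tabular}{lll}
\toprule
Error model & Rate & Result\\
\midrule
$\epsilon\perp A\mid X$, any tails & $n^{-1/2}$ & Theorem~\ref{thm:adapt}\\
mean zero, $1<\kappa\le2$ & $n^{-(\kappa-1)/\kappa}$ & Theorem~\ref{thm:adapt}\\
symmetric, $0<\kappa<2$ & $n^{-\kappa/(2+\kappa)}$ & Theorems~\ref{thm:minimax} and \ref{thm:adapt}\\
$\tau$-th quantile zero & no uniform consistency & Theorem~\ref{thm:char}\\
\bottomrule
\end{tabular}
\end{table}

Several ingredients come from earlier work. The diverging threshold is that of adaptive Huber regression, and the rate in the second row is the familiar one for heavy-tailed means \citep{devroye,sun}. The closest result to our upper bound for symmetric errors is by \citet{he}. He studies clipped stochastic gradients under nearly symmetric noise with power tails, and his complexity upper bounds contain the same exponent $\kappa/(2+\kappa)$. Our contribution there is the matching lower bound for treatment rules, together with the rate for every tail and every level of misspecification. Hiding a nuisance function in a fine partition is the device of \citet{rr}. Theorem~\ref{thm:char} reduces a learning problem to the classical theory of means and utilities \citep{nagumo,hm}. Related facts about collapsibility appear in \citet{gail} and \citet{colnet}. Our threshold selection combines ideas of \citet{lepski} and \citet{wang21}.

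Section 2 introduces the model and the estimator, Section 3 states the results, and Section 4 discusses their limits. All proofs are in Appendix A.

\section{Estimation Framework: Robust Regression with a Diverging Threshold}

\subsection{Notation and Assumptions}

We observe $n$ independent copies of $(X,A,Y)$. Here $X$ is a covariate vector, $A\in\{0,1\}$ is the treatment, and larger values of $Y$ are better. The propensity score is $\pi(X)=P(A=1\mid X)\in(0,1)$. The usual consistency and ignorability assumptions give the contrasts below their causal meaning. Let $Z=z(X)\in\mathbb R^p$ be a known feature vector and let $W=\{A-\pi(X)\}Z$, so that $\E(W\mid X)=0$. The model is
\begin{equation}\label{eq:model}
Y=\varphi_0(X)+W\T\beta_0+\epsilon ,
\end{equation}
where the baseline $\varphi_0$ is an unknown measurable function. We consider three error models.
\begin{itemize}
\item[(E1)] \textbf{Conditional independence:} $\epsilon\perp A\mid X$.
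\item[(E2)] \textbf{Mean zero:} $\E(\epsilon\mid X,A)=0$.
\item[(E3)] \textbf{Symmetry:} given $(X,A)$, the errors $\epsilon$ and $-\epsilon$ have the same law.
\end{itemize}
The contrast $Z\T\beta_0$ is the difference between the arms in every conditional quantile under (E1), in conditional means under (E2), and in conditional medians (centers of symmetry) under (E3). The optimal ITR is $g^{\rm opt}(X)=\ind\{Z\T\beta_0>0\}$. The value lost by a rule $g$ is its regret
\[
\Reg(g)=\E\big[\,|Z\T\beta_0|\,\ind\{g(X)\ne g^{\rm opt}(X)\}\big].
\]

\subsection{Existing Methods: lsA-learning and RR(M)-learning}

Given a working baseline $\varphi(X;\gamma)$ and a convex loss $M$, both methods minimize
\[
\frac1n\sum_{i=1}^n M\{Y_i-\varphi(X_i;\gamma)-W_i\T\beta\}.
\]
The squared loss gives the lsA-learning of \citet{lu}, which is consistent under (E2) and moment conditions. Theorems 1 and 3 of \citet{xiao} treat the pinball, Huber and $\epsilon$-insensitive losses with fixed tuning constants. They assume (E1) and a known $\pi$. They also assume a strictly convex objective, a unique limit for $\gamma$, and an error density that is nonzero on the whole line.

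\subsection{New Proposal: A Diverging Threshold}

Let $\psi_\alpha(u)=\max\{-\alpha,\min(u,\alpha)\}$, and let $H_\alpha(u)=\int_0^u\psi_\alpha$ be the Huber loss. Let $\hat\pi$ be $\pi$ or an estimate of it with values in $[0,1]$, and put $\hat W=\{A-\hat\pi(X)\}Z$. For a weight function $0<w\le1$, let $(\hat\beta,\hat\gamma)$ be any minimizer over $\mathbb R^p\times\Gamma$ of
\begin{equation}\label{eq:est}
\frac1n\sum_{i=1}^n w(X_i)\,H_{\alpha_n}\{Y_i-\varphi(X_i;\gamma)-\hat W_i\T\beta\},\qquad \alpha_n\to\infty .
\end{equation}
The estimated rule is $\hat g(X)=\ind\{Z\T\hat\beta>0\}$.

Write $U=\varphi_0(X)+\epsilon$, and let $G_a(\cdot\mid X)$ be its distribution function given $X$ and $A=a$. Define
\[
\Delta(\alpha)=\E\{wW\psi_\alpha(U)\}
=\E\Big[w\,\pi(1-\pi)Z\int_{-\alpha}^{\alpha}\{G_0(y\mid X)-G_1(y\mid X)\}\,dy\Big].
\]
We say that the arms are \emph{balanced} if $\Delta(\alpha)\to0$ as $\alpha\to\infty$. Assumption (E1) says that $G_0=G_1$. Balance asks only that the signed area between these curves vanish on average, as a principal value. It does not involve the working baseline.

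\section{Asymptotic and Finite-Sample Properties}

\subsection{Consistency: Huber Loss}

We use two regularity conditions. Neither restricts $\epsilon$ or $\varphi_0$.
\begin{itemize}
\item[(R1)] $\Gamma$ is a compact subset of a Euclidean space and $\varphi(x;\gamma)$ is continuous in $\gamma$. With $\bar\varphi(x)=\sup_\gamma|\varphi(x;\gamma)|$, we have $\E\{w(\|Z\|^2+\bar\varphi^2)\}<\infty$. The matrix $\Sigma=\E(wWW\T)$ is positive definite.
\item[(R2)] $\alpha_n\to\infty$, $\alpha_n^2/n\to0$, and $\alpha_n^2\,n^{-1}\sum_i\{\hat\pi(X_i)-\pi(X_i)\}^2\inprob0$.
\end{itemize}

\begin{theorem}\label{thm:cons}
Assume \eqref{eq:model}, (R1) and (R2).
\begin{enumerate}[(a)]
\item $\hat\beta\inprob\beta_0$ if and only if $\Delta(\alpha_n)\to0$. In particular, balance implies consistency for every working baseline.
\item Suppose $\epsilon=\eta+\xi$, where $\E(\xi\mid X,A)=0$ and $\E(w\|Z\||\xi|)<\infty$. The arms are balanced if either
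\begin{enumerate}[(i)]
\item $\eta\perp A\mid X$, or
\item $\eta$ is symmetric given $(X,A)$ and $\E\{w\|Z\||\varphi_0(X)|\}<\infty$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks:}
\begin{enumerate}
\item Taking $\xi=0$ in (i) gives (E1), with no density, strict convexity or uniqueness assumption. Taking $\eta=0$ gives (E2), and taking $\xi=0$ in (ii) gives (E3). The theorem also covers the second simulation design of \citet{xiao}, where the regrets of their robust estimators do not tend to zero.
\item The weight $w=(1+\|Z\|+\bar\varphi)^{-2}$ makes the moment condition in (R1) automatic. The propensity score may be estimated from the same data. If its mean squared error is $O_p(1/n)$, every diverging $\alpha_n=o(\sqrt n)$ is allowed.
\item The moment of $\varphi_0$ in (ii) cannot be dropped. Let $Z=w=1$, $\pi=1/2$ and $P\{\varphi_0(X)=2^k\}=2^{-k}$ for $k\ge1$. Let $\epsilon=\pm A\varphi_0(X)$ with an independent fair sign. The laws of $U$ in the two arms differ only by moving mass $1/2$ from $2$ to $0$, so $\Delta(\alpha)=-1/4$ for all $\alpha\ge2$.
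\end{enumerate}

\subsection{Consistency: Quantiles and Other Location Functionals}

For bounded skewed errors, Theorem~\ref{thm:cons} recovers the contrast in means. One would like the same for quantiles, and \citet{xiao} argue that the pinball loss achieves it approximately. We now determine for which functionals it can be achieved by any method.

Let $\mathcal F$ be the set of finitely supported laws on $\mathbb R$, and let $D_y$ be the point mass at $y$. A \emph{location functional} is a map $T:\mathcal F\to\mathbb R$ with $T(D_0)=0$ and $T(F*D_c)=T(F)+c$. No continuity or monotonicity is assumed. Take $X$ uniform on $[0,1]$, $\pi=1/2$ and $Z=1$. Let $\mathcal M_T(K)$ be the set of models in which the conditional laws $F_{a,x}\in\mathcal F$ of $Y$ are supported in $[-K,K]$ and
\[
T(F_{1,x})-T(F_{0,x})=\beta_0\quad\text{for all }x .
\]
We call $T$ \emph{learnable without a baseline model} if, for every $K$, some sequence of possibly randomized estimated rules satisfies $\sup_{\mathcal M_T(K)}\E\,\Reg(\hat g_n)\to0$.

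\begin{theorem}\label{thm:char}
A location functional $T$ is learnable without a baseline model if and only if $T=T_\theta$ for some $\theta\in\mathbb R$, where
\[
T_0(F)=\int y\,dF(y),\qquad T_\theta(F)=\frac1\theta\log\int e^{\theta y}\,dF(y)\quad(\theta\ne0).
\]
\end{theorem}

\noindent\textbf{Remarks:}
\begin{enumerate}
\item For quantiles, trimmed means and Huber locations, $T\{(1-u)D_0+uD_y\}$ is bounded in $y$ when $u>0$ is small. No $T_\theta$ has this property, so none of these functionals is learnable.
\item Discreteness is not the cause. Let $N$ be the standard normal law and $Q_\tau$ the $\tau$-th quantile. Remark 1 also applies to $T(F)=Q_\tau(F*N)-Q_\tau(N)$, and a statistician can always add normal noise to the outcomes. Hence the quantile-optimal rule is not learnable even when all conditional laws are finite normal mixtures.
\item The theorem concerns uniformity over baselines. It does not conflict with methods that estimate a smooth baseline consistently.
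\end{enumerate}

\subsection{Minimax Rate: Symmetric Errors}

For the rest of Section 3, $\pi$ is known, $w=1$, $\|Z\|\le1$, and $\lambda>0$ is the smallest eigenvalue of $\Sigma$. The working baseline $\varphi(X)$ is fixed, or is fitted by any method on separate data. Put $b=\varphi_0-\varphi$ and $R=b(X)+\epsilon$, and let $m\ge1$ satisfy
\begin{equation}\label{eq:m}
P(|R|>m)\le\lambda/2 .
\end{equation}
Let $\hat\beta_\alpha$ be the Huber estimator with threshold $\alpha$, that is, any zero of
\[
S_\alpha(\beta)=\frac1n\sum_{i=1}^nW_i\,\psi_\alpha\{Y_i-\varphi(X_i)-W_i\T\beta\}.
\]
For an error probability $\delta\in(0,1/8]$, write $t=\log(40/\delta)$ and $r=t/n$.

Let $0\le B\le1$ and let $\zeta\ge1$ be any random variable. The class $\mathcal S(\zeta,B)$ consists of the models \eqref{eq:model} with the given law of $(X,A)$ that satisfy (E3) and
\[
\E\,b(X)^2\le B^2,\qquad P(|\epsilon|>u\mid X,A)\le P(\zeta>u)\quad\text{for all }u .
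\]
Thus $B$ measures the misspecification and $\zeta$ bounds the tails. The normalization $B\le1\le\zeta$ means that errors as large as $B$ are allowed. Any $m$ with $4/m^2+P(\zeta>m/2)\le\lambda/2$ satisfies \eqref{eq:m} throughout the class, and we use such an $m$ here. Define
\begin{equation}\label{eq:omega}
V(\alpha)=\E\{\min(\zeta,\alpha)^2\},\qquad
\alpha_*=\min\{\alpha\ge1:B^2V(\alpha)\le r\alpha^4\},\qquad
\omega=\sqrt{rV(\alpha_*)} .
\end{equation}

\begin{theorem}\label{thm:minimax}
There are absolute constants $c,C>0$ for which the following hold.
\begin{enumerate}[(a)]
\item If $r\le c\lambda^2$ and $\alpha=2m\alpha_*$, then for every model in $\mathcal S(\zeta,B)$, with probability at least $1-\delta$,
\[
\Reg(\hat g)\le\|\hat\beta_\alpha-\beta_0\|\le Cm\,\omega/\lambda .
\]
\item Suppose $X$ has no atoms and $r\le1$. For every estimator $\tilde\beta$ and every estimated rule $\tilde g$,
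\[
\sup_{\mathcal S(\zeta,B)}P\big(\|\tilde\beta-\beta_0\|\ge\omega/100\big)>\delta,\qquad
\sup_{\mathcal S(\zeta,B)}P\big(\Reg(\tilde g)\ge\lambda\omega/50\big)>\delta .
\]
These bounds remain true under the restriction $\|\beta_0\|\le1$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks:}
\begin{enumerate}
\item If $P(\zeta>u)=u^{-\kappa}$ for $u\ge1$, direct calculation gives
\[
\omega\asymp
\begin{cases}
\sqrt r+B^{(2-\kappa)/(2+\kappa)}\,r^{\kappa/(2+\kappa)},&0<\kappa<2,\\
\sqrt{r\log(e+B^2/r)},&\kappa=2,\\
\sqrt r,&\kappa>2 .
\end{cases}
\]
For Cauchy tails the rate is $\sqrt r+(Br)^{1/3}$.
\item Fix $B>0$. Then $\omega\to0$ as $r\to0$ for every $\zeta$, however heavy its tail. The root-$n$ rate holds if and only if $\E\zeta^2<\infty$.
\item For $\kappa<2$, the root-$n$ rate requires $B=O(n^{-1/2})$. A baseline error of order $n^{-1/4}$ is not small enough.
\end{enumerate}

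\subsection{Adaptation: Unknown Error Model}

The best threshold is bounded under (E1), and it grows at different speeds under (E2) and (E3). We now choose it from the data. We use a pilot sample $(X_i',Y_i')$ of size $n$, independent of the main sample, as obtained by splitting the data in half. Let $\Lambda=\{1,2,4,\dots\}$ and
\[
\hat u(\alpha)=1+\Big[\frac1n\sum_i\psi_\alpha\{Y_i'-\varphi(X_i')\}^2\Big]^{1/2},\qquad
\hat\alpha_j=\min\{\alpha\in\Lambda:\hat u(\alpha)\le4\sqrt r\,\alpha^j\},\quad j=1,2 .
\]
For $\alpha\in\Lambda$ put
\[
r_\alpha=r+\frac2n\log\Big(1+\min_{\alpha'\in\{1,\hat\alpha_1,\hat\alpha_2\}}\big|\log_2(\alpha/\alpha')\big|\Big),\qquad
\hat\sigma_\alpha(\beta)^2=\frac1n\sum_i\psi_\alpha\{Y_i-\varphi(X_i)-W_i\T\beta\}^2 .
\]
We say that $\beta$ \emph{passes at} $\alpha$ if
\[
\|S_\alpha(\beta)\|\le9\{\hat\sigma_\alpha(\beta)\sqrt{r_\alpha}+\alpha r_\alpha\}.
\]
Every $\beta$ passes at all large $\alpha$. Find the smallest $\alpha\in\Lambda$ for which some $\beta$ passes at every $\alpha'\ge\alpha$ in $\Lambda$, and let $\hat\beta^{\rm ad}$ be any such $\beta$. The only tuning input is $\delta$.

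The corresponding population quantities are
\[
\mu_\alpha=\|\E\{W\psi_\alpha(R)\}\|,\qquad
\bar\mu_\alpha=\sup_{\alpha'\ge\alpha}\mu_{\alpha'},\qquad
\sigma_\alpha^2=\E\,\psi_\alpha(R)^2 .
\]

\begin{theorem}\label{thm:adapt}
Under \eqref{eq:model} and \eqref{eq:m}, the following hold on an event of probability at least $1-\delta$.
\begin{enumerate}[(a)]
\item For absolute constants $c,C>0$ and every $\alpha\in\Lambda$ with $\alpha\ge2m$, $r_\alpha\le c\lambda^2$ and $\bar\mu_\alpha\le c\lambda^2\alpha$,
\[
\|\hat\beta^{\rm ad}-\beta_0\|\le C\lambda^{-1}\big(\bar\mu_\alpha+\sigma_\alpha\sqrt{r_\alpha}+\alpha r_\alpha\big).
\]
\item If $r\le c'$, then
\[
\|\hat\beta^{\rm ad}-\beta_0\|\le C'
\begin{cases}
\sqrt r&\text{under (E1)},\\
r^{1-1/\kappa}&\text{under (E2), if $\E|R|^\kappa\le M_\kappa$ with $1<\kappa\le2$},\\
\omega&\text{in $\mathcal S(\zeta,1)$, with $\omega$ given by \eqref{eq:omega} for $B=1$}.
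\end{cases}
\]
The constants $c',C'>0$ depend only on $\lambda$, $m$, a bound for $\|\beta_0\|$ and, in the second case, $(\kappa,M_\kappa)$.
\end{enumerate}
\end{theorem}

The same estimator is therefore root-$n$ consistent, at confidence level $1-\delta$, in the model of \citet{xiao} and in the finite-variance model of A-learning. It is also minimax rate-optimal on every class $\mathcal S(\zeta,1)$, with no logarithmic loss.

The slow rate in Theorem~\ref{thm:minimax} arises from error laws that depend jointly on $X$ and $A$. Dependence on $X$ alone falls under (E1). Dependence on $A$ alone can be handled by pairwise differences, in the manner of \citet{hl}. For two observations put
\[
\tilde Y=(A_1-A_2)(Y_1-Y_2),\qquad \tilde W=|A_1-A_2|\,(Z_1+Z_2)/2 .
\]

\begin{corollary}\label{cor:pair}
Let $\pi=1/2$ and $\epsilon=\eta+\xi$. Suppose $\eta\perp A\mid X$, and that the law of $\xi$ given $(X,A,\eta)$ is symmetric and depends only on $A$. Compute $\hat\beta^{\rm ad}$ from disjoint pairs, with $(\tilde Y,\tilde W)$ in place of $(Y-\varphi(X),W)$. Then the bound $C'\sqrt r$ of Theorem~\ref{thm:adapt}(b) holds, with $n$, $\lambda$ and $m$ referring to the paired data. No moment of $\varphi_0$, $\eta$ or $\xi$ is needed.
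\end{corollary}

\section{Discussion}

Conditional independence is not needed for robust regression to tolerate a misspecified baseline. With a diverging threshold it can be replaced by balance, which includes the assumptions of both earlier approaches. Theorem~\ref{thm:char} shows that some restriction on the errors must remain if the target is an outlier-resistant functional. Theorem~\ref{thm:minimax} gives the exact order of the cost when that restriction is symmetry.

Some questions remain. Balance is necessary for the estimator \eqref{eq:est}, but we do not claim that it is necessary for every estimator. The finite-sample results assume a known propensity score and bounded features, and we have not optimized their constants or their dependence on $p$. Theorem~\ref{thm:adapt}(b) adapts to the error model and the tail, but it does not give the sharper rate available when $B$ is small and unknown. The results are theoretical, and the constants in the adaptive procedure would need calibration in practice.

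\section*{Appendix A: Proofs}

Since $\psi_\alpha$ is $1$-Lipschitz and is the identity on $[-\alpha,\alpha]$,
\begin{equation}\label{eq:lin}
|\psi_\alpha(u+h)-\psi_\alpha(u)-h|\le|h|\,\ind\{|u|+|h|>\alpha\}.
\end{equation}
We also use that $\sigma_\alpha$ and $V(\alpha)$ are nondecreasing in $\alpha$, while $\sigma_\alpha/\alpha$ and $V(\alpha)/\alpha^2$ are nonincreasing.

\begin{lemma}\label{lem:hide}
Fix the law of $(X,A)$, with $X$ having no atoms. Let $Q_1,Q_{-1}$ be two conditional laws of $Y$ given $(X,A)$. For a measurable $J$ with values in $\{-1,1\}$, let $P_J$ use $Q_{J(x)}$ at $x$, and let $\bar P$ use $(Q_1+Q_{-1})/2$. Then $\sup_J\E_{P_J}f\ge\E_{\bar P}f$ for every bounded function $f$ of the sample.
\end{lemma}

\begin{proof}
Partition the covariate space into $N$ cells of equal probability, and draw $J$ as an independent fair sign on each cell. Average over $J$. Given that the $X_i$ lie in distinct cells, the sample then has the same law as under $\bar P$. Two of the $X_i$ share a cell with probability at most $n^2/N$. Let $N\to\infty$.
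\end{proof}

For $\rho>0$ write $s(\alpha,\rho)=\sigma_\alpha\sqrt\rho+\alpha\rho$.

\begin{lemma}\label{lem:conc}
Work in the setting of Section 3.3.
\begin{enumerate}[(a)]
\item For fixed $\alpha$ and $\rho$, each of the following has probability at least $1-2e^{-n\rho}$:
\[
\|S_\alpha(\beta_0)\|\le\mu_\alpha+2s(\alpha,\rho),\qquad
|\hat\sigma_\alpha(\beta_0)-\sigma_\alpha|\le2\alpha\sqrt\rho .
\]
\item If $r\le c\lambda^2$ for a small absolute $c$, then with probability at least $1-2e^{-t}$, for all $\alpha\ge2m$ and all $v$,
\[
\|S_\alpha(\beta_0+v)-S_\alpha(\beta_0)\|\ge(\lambda/4)\min(\|v\|,\alpha/2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use Bernstein's inequality in Hilbert space \citep[a consequence of Theorem 3.4 of][]{pinelis}. If $\xi_i$ are independent and identically distributed, centered, with $\|\xi_i\|\le K$ and $\E\|\xi_i\|^2\le\sigma^2$, then
\[
P\Big(\Big\|\frac1n\sum_i\xi_i\Big\|>\sigma\sqrt{2\rho}+\frac{2K\rho}3\Big)\le2e^{-n\rho}.
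\]

(a) For the first claim, center $W\psi_\alpha(R)$ and take $K=2\alpha$, $\sigma=\sigma_\alpha$. For the second, center $\psi_\alpha(R)^2$ and take $K=\alpha^2$, $\sigma=\alpha\sigma_\alpha$. With $h=\alpha\sqrt\rho$ this gives $|\hat\sigma_\alpha^2-\sigma_\alpha^2|\le\sqrt2\sigma_\alpha h+2h^2/3$. If $|\hat\sigma_\alpha-\sigma_\alpha|>2h$, division by $\hat\sigma_\alpha+\sigma_\alpha\ge\max(\sigma_\alpha,2h)$ gives $|\hat\sigma_\alpha-\sigma_\alpha|\le(\sqrt2+1/3)h$, a contradiction.

(b) By \eqref{eq:m}, $\E[WW\T\ind\{|R|\le m\}]\succeq(\lambda/2)I$. Bernstein's inequality in the Frobenius norm shows that the sample version is $\succeq(\lambda/4)I$ with the stated probability. For a unit vector $e$ and $u\ge0$,
\[
e\T\{S_\alpha(\beta_0)-S_\alpha(\beta_0+ue)\}
=\frac1n\sum_i W_i\T e\,\{\psi_\alpha(R_i)-\psi_\alpha(R_i-uW_i\T e)\}.
\]
Each term is nonnegative and nondecreasing in $u$. It equals $u(W_i\T e)^2$ when $|R_i|\le m$ and $u\le\alpha/2$. The claim follows.
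\end{proof}

\begin{lemma}\label{lem:bias}
In $\mathcal S(\zeta,B)$, for $\alpha\ge1$,
\[
\sigma_\alpha\le2\sqrt{V(\alpha)},\qquad
\bar\mu_\alpha\le12B\sqrt{V(\alpha)}\,\sigma_\alpha/\alpha^2 .
\]
\end{lemma}

\begin{proof}
Write $V=V(\alpha)\ge1$. Minkowski's inequality gives $\sigma_\alpha\le B+\sqrt V\le2\sqrt V$.

Let $h=\E\{\psi_\alpha(b+\epsilon)\mid X,A\}-\psi_\alpha(b)$. Since $\E\{W\psi_\alpha(b)\}=0$, we have $\mu_\alpha\le\E|h|$. Put
\[
q=P\{\max(|b|,|\epsilon|)>\alpha/2\mid X,A\}.
\]
If $|b|\le\alpha/2$, then symmetry and \eqref{eq:lin} give $|h|\le|b|q$, and Markov's inequality gives $q\le4V/\alpha^2$. If $|b|>\alpha/2$, then $q=1$ and
\[
|h|\le\E\{\min(|\epsilon|,2\alpha)\mid X,A\}\le2\sqrt V\le4|b|\sqrt V/\alpha .
\]
In both cases $|h|\le4|b|\sqrt{Vq}/\alpha$, so $\E|h|\le4B\sqrt{V\,\E q}/\alpha$.

Given $(X,A,|\epsilon|)$, we have $b\epsilon\ge0$ with probability at least $1/2$. Hence $\E q\le2P(|R|>\alpha/2)\le8\sigma_\alpha^2/\alpha^2$. This proves the bound for $\mu_\alpha$. The bound is nonincreasing in $\alpha$, so it also holds for $\bar\mu_\alpha$.
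\end{proof}

The next lemma is the core of the lower bound. It cancels a shift of the outcome exactly in the center of the distribution, so that the shift can be seen only in the tails. Write $d_H^2(f,g)=\int(\sqrt f-\sqrt g)^2$.

\begin{lemma}\label{lem:hard}
There is $b_0\in[0,B]$ with the following property. For $|d|\le\omega/8$ and $j=\pm1$ there are symmetric densities $f_{j,d}$ with $\int_{|y|>u}f_{j,d}\le P(\zeta>u)$ for all $u$, such that
\[
g_d(y)=\frac12\sum_{j=\pm1}f_{j,d}(y-jb_0-d)
\qquad\text{satisfies}\qquad
d_H^2(g_d,g_0)\le\frac{100\,d^2}{V(\alpha_*)} .
\]
\end{lemma}

\begin{proof}
Let $k(y)=\frac{15}{16}(1-y^2)_+^2$ and $k_\ell(y)=k(y/\ell)/\ell$. Since $\int\{(\sqrt k)'\}^2=5/2$,
\begin{equation}\label{eq:shift}
d_H^2\{k_\ell(\cdot-u),k_\ell\}\le\frac{5u^2}{2\ell^2}.
\end{equation}
If $\alpha_*=1$, take $b_0=0$ and $f_{j,d}=k$. Suppose now that $\alpha_*>1$, and write $V=V(\alpha_*)$. Then $B^2V=r\alpha_*^4$, so $\omega=BV/\alpha_*^2\le B$. Take $b_0=B/2$.

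\emph{Construction.} Let $L=\min(\zeta,\alpha_*)$, and define the measure $\nu(E)=\frac12P(L\in E,\ L^2\ge V/2)$. Its total mass $q$ is at most $1/2$, and $V_\nu=\int\ell^2\,d\nu(\ell)\ge V/4$. Put
\[
\theta_\ell=\frac{(1-q)\,d\,\ell^2}{b_0V_\nu},\qquad
f_{j,d}(y)=\frac{1-q}{2b_0}\,\ind\{|y|\le b_0-jd\}+\int(1+j\theta_\ell)\,k_\ell(y)\,d\nu(\ell).
\]
On the support of $\nu$ we have $|\theta_\ell|\le8|d|\alpha_*^2/(BV)\le1$. Also $|d|\le b_0/4$. The two terms of $f_{j,d}$ have masses $(1-q)(1-jd/b_0)$ and $q+j(1-q)d/b_0$, which sum to one. So $f_{j,d}$ is a symmetric density. Its first term is supported in $[-1,1]$. For $u\ge1$ its mass outside $[-u,u]$ is therefore at most $2\nu(\ell>u)\le P(\zeta>u)$. For $u<1$ the tail condition is trivial.

\emph{Cancellation.} After translation by $jb_0+d$, the first term is supported on $[2d,2b_0]$ for $j=1$ and on $[-2b_0,2d]$ for $j=-1$. The heights are equal, so the two pieces join into a uniform density that does not depend on $d$:
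\[
g_d=\frac{1-q}{4b_0}\,\ind_{[-2b_0,2b_0]}+\int g_{\ell,d}\,d\nu(\ell),\qquad
g_{\ell,d}(y)=\frac12\sum_{j=\pm1}(1+j\theta_\ell)\,k_\ell(y-jb_0-d).
\]

\emph{Distance.} Let $k_\pm=k_\ell(\cdot\mp b_0)$. Bounding $d_H^2$ by the chi-squared divergence and using \eqref{eq:shift},
\[
d_H^2\{g_{\ell,d},g_{\ell,0}(\cdot-d)\}
\le\frac{\theta_\ell^2}2\int\frac{(k_+-k_-)^2}{k_++k_-}
\le\theta_\ell^2\,d_H^2(k_+,k_-)\le\frac{10\,\theta_\ell^2b_0^2}{\ell^2}.
\]
Joint convexity of $d_H^2$ and \eqref{eq:shift} give $d_H^2\{g_{\ell,0}(\cdot-d),g_{\ell,0}\}\le5d^2/(2\ell^2)$. By the triangle inequality and joint convexity again,
\[
d_H^2(g_d,g_0)\le\int\frac{5d^2+20\,\theta_\ell^2b_0^2}{\ell^2}\,d\nu(\ell)
\le\frac{10qd^2}{V}+\frac{20d^2}{V_\nu}\le\frac{85d^2}{V}.\qedhere
\]
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:cons}.}
\begin{proof}
(a) The negative gradient of \eqref{eq:est} in $\beta$, at $\beta_0+v$, is
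\[
\Psi_n(v,\gamma)=\frac1n\sum_iw_i\hat W_i\,\psi_{\alpha_n}\{Y_i-\varphi(X_i;\gamma)-\hat W_i\T(\beta_0+v)\}.
\]
We claim that
\begin{equation}\label{eq:exp}
\sup_{\|v\|\le1,\ \gamma\in\Gamma}\|\Psi_n(v,\gamma)-\Delta(\alpha_n)+\Sigma v\|\inprob0 .
\end{equation}
Let $e_i=|\hat\pi(X_i)-\pi(X_i)|\le1$. Replacing $\hat W_i$ by $W_i$ changes $\Psi_n$ by at most
\[
\frac{\alpha_n}n\sum_iw_i\|Z_i\|e_i+\frac{1+\|\beta_0\|}n\sum_iw_i\|Z_i\|^2e_i .
\]
The first term is $o_p(1)$ by the Cauchy--Schwarz inequality and (R2). For the second, use $w_i\|Z_i\|^2e_i\le K^2e_i+w_i\|Z_i\|^2\ind\{\|Z_i\|>K\}$, and let $n\to\infty$ and then $K\to\infty$.

After this replacement, the argument of $\psi_{\alpha_n}$ is $U_i-\varphi(X_i;\gamma)-W_i\T v$. By \eqref{eq:lin}, the resulting score equals
\[
\frac1n\sum_iw_iW_i\psi_{\alpha_n}(U_i)-\frac1n\sum_iw_iW_i\varphi(X_i;\gamma)-\frac1n\sum_iw_iW_iW_i\T v
\]
plus a remainder. With $\bar h=\bar\varphi(X)+\|Z\|$, the supremum of the remainder has expectation at most $\E[w\|Z\|\bar h\,\ind\{|U|+\bar h>\alpha_n\}]$. This tends to zero by dominated convergence. The first average has mean $\Delta(\alpha_n)$ and variance $O(\alpha_n^2/n)$. The second has mean zero because $\E(W\mid X)=0$. It tends to zero uniformly in $\gamma$, by the uniform law of large numbers for a dominated continuous family on a compact set. The third tends to $\Sigma v$ uniformly in $v$. This proves \eqref{eq:exp}.

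Suppose $\Delta(\alpha_n)\to0$ and fix $\rho\in(0,1]$. With probability tending to one, $v\T\Psi_n(v,\gamma)<0$ for all $\|v\|=\rho$ and all $\gamma$. The map $u\mapsto v\T\Psi_n(uv,\gamma)$ is nonincreasing, so $\Psi_n(\cdot,\gamma)$ has no zero of norm at least $\rho$. Since $\Psi_n(\hat\beta-\beta_0,\hat\gamma)=0$, consistency follows. Conversely, if $\hat\beta\inprob\beta_0$, evaluating \eqref{eq:exp} at $(\hat\beta-\beta_0,\hat\gamma)$ gives $\Delta(\alpha_n)\to0$.

(b) Write $U=U_0+h$, where $(U_0,h)=(\varphi_0+\eta,\ \xi)$ in case (i) and $(U_0,h)=(\eta,\ \varphi_0+\xi)$ in case (ii). In both cases $\E\{\psi_\alpha(U_0)\mid X,A\}$ does not depend on $A$, so $\E\{wW\psi_\alpha(U_0)\}=0$. Also $\E(wWh)=0$. By \eqref{eq:lin} and dominated convergence,
\[
\|\Delta(\alpha)\|\le\E\big[w\|Z\||h|\,\ind\{|U_0|+|h|>\alpha\}\big]\to0.\qedhere
\]
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:char}.}
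\begin{proof}
For $T=T_\theta$, integrate the identity between the conditional means, or exponential moments, over $x$. This gives $\beta_0=T_\theta(\bar F_1)-T_\theta(\bar F_0)$, where $\bar F_a$ is the law of $Y$ in arm $a$. The plug-in estimator has mean absolute error $O(n^{-1/2})$ uniformly over $\mathcal M_T(K)$, and its sign gives a rule with vanishing regret.

Now suppose that $T$ is learnable. Below, $K$ is taken large enough to contain all the supports involved.

\emph{Step 1: if $T(F)=T(F')$, then $T\{(F+G)/2\}=T\{(F'+G)/2\}$ for every $G\in\mathcal F$.}
Suppose the difference $T\{(F'+G)/2\}-T\{(F+G)/2\}$ equals $2c\ne0$. In Lemma~\ref{lem:hide}, let $Q_1$ have control and treated laws $(F,F'*D_{-c})$, and let $Q_{-1}$ have $(G,G*D_{-c})$. Every $P_J$ lies in $\mathcal M_T(K)$ with contrast $-c$. The model $\bar P$ lies in $\mathcal M_T(K)$ with contrast $c$. The regrets of any rule under the contrasts $c$ and $-c$ sum to $|c|$. By the lemma, the worst expected regret is at least $|c|/2$ for every $n$, a contradiction.

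\emph{Step 2: $u\mapsto T(F_u)$ is continuous on $[0,1]$, where $F_u=uF+(1-u)G$.}
Otherwise there are $u_k\to u$ and $c>0$ with, say, $T(F_{u_k})\ge T(F_u)+2c$. The other sign is treated in the same way. Let the control law be $F_u$, and let the treated law be $F_{u_k}*D_{-c}$ or $F_u*D_{-c}$, for all $x$. The first model has contrast at least $c$ and the second has contrast $-c$. The two samples are within total variation distance $n|u_k-u|$. Letting $k\to\infty$ shows that the worst expected regret is at least $c/2$ for every $n$, again a contradiction.

\emph{Step 3: the form of $T$.}
We use the theorem of \citet{hm}. Consider a complete preorder on a convex set of laws. Suppose its upper and lower sets are closed along every segment, and indifference is preserved by mixing equally with a third law. Then the preorder is represented by a functional that is affine under mixtures.

By Steps 1 and 2, this applies to the order induced by $T$. Hence there is a function $f$ such that $\int f\,dF$ orders $\mathcal F$ as $T$ does. Since $T(D_y)=y$, the function $f$ is strictly increasing and $f\{T(F)\}=\int f\,dF$. Normalize $f(0)=0$.

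If $f(y)=uf(y_1)+(1-u)f(y_2)$ with $u\in[0,1]$, then $T\{uD_{y_1}+(1-u)D_{y_2}\}=y$. By equivariance, the same identity holds after adding $c$ to $y,y_1,y_2$. So for each $c$ the points $(f(y),f(y+c))$ are collinear, and
\[
f(y+c)=a(c)f(y)+f(c),\qquad a(c)>0 .
\]
Exchanging $y$ and $c$ gives $a(c)=1+kf(c)$ for a constant $k$. If $k=0$, then $f$ is additive and monotone, hence linear, and $T=T_0$. If $k\ne0$, then $a(y+c)=a(y)a(c)$ and $a$ is strictly monotone. Hence $a(y)=e^{\theta y}$ with $\theta\ne0$, and $T=T_\theta$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:minimax}.}
\begin{proof}
For $r\le1$, considering $\alpha_*=1$ and $\alpha_*>1$ separately in \eqref{eq:omega} gives
\begin{equation}\label{eq:facts}
BV(\alpha_*)/\alpha_*^2\le\omega,\qquad r\alpha_*\le\omega\le\sqrt r\,\alpha_*,\qquad\omega\le1 .
\end{equation}

(a) For $\alpha=2m\alpha_*$ we have $V(\alpha)\le4m^2V(\alpha_*)$. Lemma~\ref{lem:bias} and \eqref{eq:facts} give
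\[
\mu_\alpha\le24BV(\alpha)/\alpha^2\le24\omega,\qquad s(\alpha,r)\le6m\omega .
\]
By Lemma~\ref{lem:conc} and $S_\alpha(\hat\beta_\alpha)=0$, with probability at least $1-4e^{-t}$,
\[
(\lambda/4)\min(\|\hat\beta_\alpha-\beta_0\|,\alpha/2)\le36m\omega\le18\sqrt r\,\alpha .
\]
For small $c$ the right side is less than $\lambda\alpha/8$. Hence $\|\hat\beta_\alpha-\beta_0\|\le144m\omega/\lambda$. Where $\hat g\ne g^{\rm opt}$ we have $|Z\T\beta_0|\le|Z\T(\hat\beta_\alpha-\beta_0)|$, which gives the regret bound.

(b) Fix $v$ with $\|v\|=\omega/100$. For $\beta_0=\pm v$ put $d=W\T\beta_0$, so $|d|\le\omega/100$. For a sign function $J$, take the baseline $\varphi_0=\varphi+b_0J$ and the conditional error density $f_{J(X),d}$ of Lemma~\ref{lem:hard}. All these models lie in $\mathcal S(\zeta,B)$. By Lemma~\ref{lem:hide}, it suffices to bound the error probabilities under the two averaged models $\bar P_\pm$. In these, $Y-\varphi(X)$ has conditional density $g_{\pm W\T v}$.

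By Lemma~\ref{lem:hard} and the triangle inequality,
\[
d_H^2(\bar P_+,\bar P_-)\le400\|v\|^2/V(\alpha_*)=0.04\,r .
\]
Le Cam's inequality \citep[Lemma 2.3]{tsy} states that $\int\min(dP,dQ)\ge\frac12(\int\sqrt{dP\,dQ})^2$. Hence every test between $\bar P_+^n$ and $\bar P_-^n$ has one error probability at least
\[
\tfrac14(1-0.02r)^{2n}\ge\tfrac14e^{-0.08t}=\tfrac14(\delta/40)^{0.08}>\delta ,
\]
where the last step uses $\delta\le1/8$.

The events $\|\tilde\beta-v\|<\|v\|$ and $\|\tilde\beta+v\|<\|v\|$ are disjoint, which gives the first claim. The regrets of any rule under $v$ and $-v$ sum to $\E|Z\T v|\ge\E(Z\T v)^2/\|v\|\ge4\lambda\|v\|$. They cannot both be less than $2\lambda\|v\|$, which gives the second claim.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:adapt}.}
\begin{proof}
(a) Condition on the pilot sample and write $s_\alpha=s(\alpha,r_\alpha)$. We have
\[
\sum_{\alpha\in\Lambda}e^{-nr_\alpha}\le3\Big(1+2\sum_{k\ge2}k^{-2}\Big)e^{-t}\le7e^{-t}.
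\]
So with probability at least $1-30e^{-t}$, Lemma~\ref{lem:conc}(a) holds for all $\alpha\in\Lambda$ with $\rho=r_\alpha$, and Lemma~\ref{lem:conc}(b) holds. On this event, $\hat s_\alpha=\hat\sigma_\alpha(\beta_0)\sqrt{r_\alpha}+\alpha r_\alpha$ lies in $[s_\alpha/3,3s_\alpha]$. If $\mu_\alpha\le s_\alpha$, then $\|S_\alpha(\beta_0)\|\le3s_\alpha\le9\hat s_\alpha$, so $\beta_0$ passes at $\alpha$. Note also that $r_{2\alpha}\le2r_\alpha$, and therefore $s_{2\alpha}\le4s_\alpha$.

Fix $\alpha$ as in the statement. Let $a\ge\alpha$ be the smallest element of $\Lambda$ such that $\mu_{\alpha'}\le s_{\alpha'}$ for all $\alpha'\ge a$ in $\Lambda$. It exists because $\bar\mu_\alpha<\infty$ and $s_{\alpha'}\to\infty$. If $a>\alpha$, then $\alpha r_{a/2}\le s_{a/2}<\bar\mu_\alpha$. Thus, whether or not $a=\alpha$,
\[
s_a\le s_\alpha+4\bar\mu_\alpha,\qquad r_a\le2c\lambda^2 .
\]

Since $\beta_0$ passes at every $\alpha'\ge a$, the estimator $\hat\beta^{\rm ad}$ passes at $a$. Let $h=\min(\|\hat\beta^{\rm ad}-\beta_0\|,a/2)$. The function $\psi_a$ is $1$-Lipschitz and bounded by $a$, so $\hat\sigma_a(\hat\beta^{\rm ad})\le\hat\sigma_a(\beta_0)+4h$. Lemma~\ref{lem:conc}(b) gives
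\[
\lambda h/4\le\|S_a(\hat\beta^{\rm ad})\|+\|S_a(\beta_0)\|\le30s_a+36h\sqrt{r_a}.
\]
For small $c$ this yields $h\le240s_a/\lambda$. Since $s_a\le2a\sqrt{r_a}$, this is less than $a/2$. Hence $\|\hat\beta^{\rm ad}-\beta_0\|\le240s_a/\lambda$, which proves (a).

(b) We first locate $\hat\alpha_1$ and $\hat\alpha_2$. Let $u(\alpha)=1+[\E\,\psi_\alpha\{Y-\varphi(X)\}^2]^{1/2}$ and $K_0=1+\|\beta_0\|$. Then $\sigma_\alpha\le K_0u(\alpha)$ and $u(\alpha)\le K_0+\sigma_\alpha$. For $j=1,2$, let $\alpha_j^+$ be the smallest $\alpha\in\Lambda$ with $u(\alpha)\le2\sqrt r\alpha^j$. Let $\alpha_j^-$ be the largest with $u(\alpha)>6\sqrt r\alpha^j$, if there is one.

The second bound in Lemma~\ref{lem:conc}(a) applies equally to the pilot residuals. It gives $|\hat u(\alpha)-u(\alpha)|\le2\sqrt r\alpha$ at these points, except with probability $8e^{-t}$. The total failure probability is now at most $38e^{-t}<\delta$. As $\hat u(\alpha)/\alpha^j$ is nonincreasing, we obtain $\alpha_j^-<\hat\alpha_j\le\alpha_j^+$. Therefore
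\begin{equation}\label{eq:anchor}
(4\sqrt r)^{-1/j}\le\hat\alpha_j\le\alpha_j^+,\qquad
\sigma_{\hat\alpha_j}\le6K_0\sqrt r\,\hat\alpha_j^{\,j},\qquad r_{\hat\alpha_j}=r .
\end{equation}
In particular $\hat\alpha_j\ge2m$ when $r$ is small. We apply part (a) in each case.

\emph{Conditional independence.} Here $\mu_\alpha=0$ for all $\alpha$. Take $\alpha\in\Lambda\cap[2m,4m)$. Then $r_\alpha\le C'r$ and $\sigma_\alpha\le4m$, which gives the claim.

\emph{Mean zero.} For $\alpha'\ge1$ we have $u(\alpha')\le(K_0+\sqrt{M_\kappa})\alpha'^{\,1-\kappa/2}$. Hence $\alpha_1^+\le C'r^{-1/\kappa}$. Take $\alpha=\hat\alpha_1$. By \eqref{eq:anchor}, $s_\alpha\le(6K_0+1)r\alpha\le C'r^{1-1/\kappa}$. Since $\E(WR)=0$, H\"older's inequality gives
\[
\bar\mu_\alpha\le\E\big[|R|\ind\{|R|>\alpha\}\big]\le M_\kappa^{1/\kappa}(\sigma_\alpha^2/\alpha^2)^{1-1/\kappa}\le C'r^{1-1/\kappa}.
\]
For small $r$ this is at most $c\lambda^2\alpha$, so part (a) applies.

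\emph{Symmetry.} For $\alpha'\ge\alpha_*$, Lemma~\ref{lem:bias} and \eqref{eq:omega} with $B=1$ give
\[
u(\alpha')\le(K_0+2)\sqrt{V(\alpha')}\le(K_0+2)\sqrt r\,\alpha_*\alpha' .
\]
Hence $\alpha_2^+\le(K_0+2)\alpha_*$. Take $\alpha=\hat\alpha_2$. Then $\sqrt{rV(\alpha)}\le(K_0+2)\omega$, and \eqref{eq:facts} gives $s_\alpha\le3(K_0+2)\omega$. By Lemma~\ref{lem:bias} and \eqref{eq:anchor},
\[
\bar\mu_\alpha\le72K_0\sqrt{rV(\alpha)}\le72K_0\min\{(K_0+2)\omega,\ \sqrt r\,\alpha\}.
\]
Part (a) again applies for small $r$ and gives the claim.
\end{proof}

\noindent\textbf{Proof of Corollary~\ref{cor:pair}.}
\begin{proof}
We have $\tilde Y=\tilde W\T\beta_0+\tilde R$, where $\tilde R=(A_1-A_2)(U_1-U_2)$. Also $\|\tilde W\|\le1$ and $\E(\tilde W\tilde W\T)\succeq\E(ZZ\T)/4$, which is positive definite. Given $A_1\ne A_2$, the pairs $(X_i,\eta_i)$ are independent and identically distributed, and $\xi_1-\xi_2$ is symmetric and independent of them. Exchange the two pairs and change the sign of $\xi_1-\xi_2$. This preserves the joint law, leaves $\tilde W$ unchanged, and changes the sign of $\tilde R$. Hence $\E\{\tilde W\psi_\alpha(\tilde R)\}=0$ for every $\alpha$. The proofs of Theorem~\ref{thm:adapt}(a) and of the first case of (b) use only these properties and \eqref{eq:m}.
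\end{proof}

\begin{thebibliography}{99}

\bibitem[Athey et al.(2023)]{athey}
Athey, S., Bickel, P. J., Chen, A., Imbens, G. W. and Pollmann, M. (2023). Semi-parametric estimation of treatment effects in randomised experiments. \emph{J. R. Stat. Soc. B} 85, 1615--1638.

\bibitem[Baklicharov et al.(2024)]{bak}
Baklicharov, G. et al. (2024). Assumption-lean quantile regression. arXiv:2404.10495.

\bibitem[Colnet et al.(2023)]{colnet}
Colnet, B., Josse, J., Varoquaux, G. and Scornet, E. (2023). Risk ratio, odds ratio, risk difference... Which causal measure is easier to generalize? arXiv:2303.16008.

\bibitem[Devroye et al.(2016)]{devroye}
Devroye, L., Lerasle, M., Lugosi, G. and Oliveira, R. I. (2016). Sub-Gaussian mean estimators. \emph{Ann. Statist.} 44, 2695--2725.

\bibitem[Gail et al.(1984)]{gail}
Gail, M. H., Wieand, S. and Piantadosi, S. (1984). Biased estimates of treatment effect in randomized experiments with nonlinear regressions and omitted covariates. \emph{Biometrika} 71, 431--444.

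\bibitem[Ghosh et al.(2026)]{ghosh}
Ghosh, A., Deb, N., Karmakar, B. and Sen, B. (2026). Robustness and efficiency of Rosenbaum's rank-based estimator in randomized trials: a design-based perspective. \emph{Biometrika} 113. arXiv:2111.15524.

\bibitem[He(2025)]{he}
He, C. (2025). Bias-variance trade-off for clipped stochastic first-order methods: from bounded variance to infinite mean. arXiv:2512.14686.

\bibitem[Herstein and Milnor(1953)]{hm}
Herstein, I. N. and Milnor, J. (1953). An axiomatic approach to measurable utility. \emph{Econometrica} 21, 291--297.

\bibitem[Hodges and Lehmann(1963)]{hl}
Hodges, J. L. and Lehmann, E. L. (1963). Estimates of location based on rank tests. \emph{Ann. Math. Statist.} 34, 598--611.

\bibitem[Lee(2003)]{lee}
Lee, S. (2003). Efficient semiparametric estimation of a partially linear quantile regression model. \emph{Econometric Theory} 19, 1--31.

\bibitem[Lepski(1991)]{lepski}
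Lepski, O. V. (1991). On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35, 454--466.

\bibitem[Leqi and Kennedy(2021)]{leqi}
Leqi, L. and Kennedy, E. H. (2021). Median optimal treatment regimes. arXiv:2103.01802.

\bibitem[Li et al.(2024)]{li}
Li, H., Ma, W., Ma, Y. and Liu, H. (2024). Treatment effect estimation under covariate-adaptive randomization with heavy-tailed outcomes. arXiv:2407.05001.

\bibitem[Lu et al.(2013)]{lu}
Lu, W., Zhang, H. H. and Zeng, D. (2013). Variable selection for optimal treatment decision. \emph{Stat. Methods Med. Res.} 22, 493--504.

\bibitem[Murphy(2003)]{murphy}
Murphy, S. A. (2003). Optimal dynamic treatment regimes. \emph{J. R. Stat. Soc. B} 65, 331--355.

\bibitem[Nagumo(1930)]{nagumo}
Nagumo, M. (1930). \"Uber eine Klasse der Mittelwerte. \emph{Japan. J. Math.} 7, 71--79.

\bibitem[Pinelis(1994)]{pinelis}
Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22, 1679--1706.

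\bibitem[Robins(2004)]{robins}
Robins, J. M. (2004). Optimal structural nested models for optimal sequential decisions. In \emph{Proceedings of the Second Seattle Symposium in Biostatistics}, 189--326. Springer.

\bibitem[Robins and Ritov(1997)]{rr}
Robins, J. M. and Ritov, Y. (1997). Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models. \emph{Stat. Med.} 16, 285--319.

\bibitem[Sun et al.(2020)]{sun}
Sun, Q., Zhou, W.-X. and Fan, J. (2020). Adaptive Huber regression. \emph{J. Amer. Statist. Assoc.} 115, 254--265.

\bibitem[Tsybakov(2009)]{tsy}
Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

\bibitem[Wang et al.(2018)]{wang18}
Wang, L., Zhou, Y., Song, R. and Sherwood, B. (2018). Quantile-optimal treatment regimes. \emph{J. Amer. Statist. Assoc.} 113, 1243--1254.

\bibitem[Wang et al.(2021)]{wang21}
Wang, L., Zheng, C., Zhou, W. and Zhou, W.-X. (2021). A new principle for tuning-free Huber regression. \emph{Statist. Sinica} 31, 2153--2177.

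\bibitem[Watkins and Dayan(1992)]{watkins}
Watkins, C. J. C. H. and Dayan, P. (1992). Q-learning. \emph{Machine Learning} 8, 279--292.

\bibitem[Xiao et al.(2016)]{xiao}
Xiao, W., Zhang, H. H. and Lu, W. (2016). Robust regression for optimal individualized treatment rules. arXiv:1604.03648.

\end{thebibliography}

\end{document}
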